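\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\bP}{{\mathbb P}}
\DeclareMathOperator{\li}{li}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title[The number of sets of pairwise coprime integers]{An asymptotic formula for the number of sets of pairwise coprime integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h(n)$ count the subsets of $\{1,\ldots,n\}$ whose elements are pairwise coprime. The problem of estimating $h(n)$ goes back to Cameron and Erd\H{o}s, and earlier work determines it up to a factor $e^{o(\sqrt n)}$. We determine it up to a factor $1+o(1)$, and we describe the structure of almost all such sets.

We also prove a conjecture of McNew on primitive sets: if $g(n)$ counts the subsets of $\{1,\ldots,n\}$ in which no element divides another, then $g(n)/g(n-1)-1$ is submultiplicative. Together with a computation of McNew, this improves the upper bound on $\lim g(n)^{1/n}$.
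\end{abstract}

\maketitle

\section{Introduction}
How many subsets of $[n]:=\{1,\ldots,n\}$ have a given arithmetic property? Cameron and Erd\H{o}s~\cite{CE} collected many questions of this kind. The best known one concerns sum-free sets, for which Green~\cite{Green} and Sapozhenko~\cite{Sap} found an asymptotic formula. For multiplicative properties, often only the logarithm of the count has been estimated; see for instance~\cite{Angelo,LP,LPP,McNew}.

Our main subject is one of these multiplicative problems. Call a set of positive integers \emph{coprime} if any two distinct elements of it are coprime, and let $h(n)$ be the number of coprime subsets of $[n]$. Cameron and Erd\H{o}s placed $h(n)/2^{\pi(n)}$ between $e^{(1/2+o(1))\sqrt n}$ and $e^{(2+o(1))\sqrt n}$. Calkin and Granville~\cite{CG} showed that
$$h(n)=2^{\pi(n)}\exp\left(\sqrt n\left(1+O\left(\frac{\log\log n}{\log n}\right)\right)\right),$$
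and Liu, Pach and Palincza~\cite{LPP} gave a short proof that $h(n)=2^{\pi(n)}e^{(1+o(1))\sqrt n}$. These results leave a factor $\exp(n^{1/2-o(1)})$ undetermined. We reduce this factor to $1+o(1)$. For a prime $p\le\sqrt n$, put
$$d_p=\pi(n/p)+\pi(p)-2\pi(\sqrt n),$$
and let $\gamma$ be Euler's constant.

\begin{theorem}\label{thm-main}
The number of coprime subsets of $[n]$ is
$$h(n)=\left(e^{\gamma-17/4}+o(1)\right)\sqrt{2\log n}\cdot 2^{\pi(n)-2\pi(\sqrt n)}\cdot\max_t\ \left(\frac{4e}{t}\right)^{t/2}e^{\sqrt t}\prod_{p\le\sqrt n}(t+d_p),$$
where $t$ runs over the positive reals for which all factors $t+d_p$ are positive. The maximum is attained at a single point, which is $(8\pi^2+o(1))\sqrt n/(\log n)^3$.
\end{theorem}

The prime number theorem turns this into an expansion in elementary functions.

\begin{corollary}\label{cor-expansion}
With $L=\log n$, we have
$$\log\frac{h(n)}{2^{\pi(n)}}=\sqrt n\left(1-\frac{2\log(2L)}{L}+\frac{2\pi^2+8-4\log(2L)+o(1)}{L^2}\right).$$
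\end{corollary}

The proof also shows what a typical coprime set looks like.

\begin{theorem}\label{thm-structure}
All but $o(h(n))$ coprime subsets of $[n]$ have the following properties.
\begin{itemize}
\item[(i)] Every element is $1$, a prime, a product of two primes, or of the form $p^iq$ with primes $p\le n^{1/4}$ and $q>\sqrt n$.
\item[(ii)] The number of primes $p\le\sqrt n$ that do not occur in an element together with a prime $q>\sqrt n$ is $(8\pi^2+o(1))\sqrt n/(\log n)^3$.
\item[(iii)] The number of elements that are products of two distinct primes, both at most $\sqrt n$, is $(4\pi^2+o(1))\sqrt n/(\log n)^3$.
\end{itemize}
\end{theorem}

\noindent\emph{Remark 1:}
The lower bound in~\cite{LPP} comes from greedily giving primes $p\le\sqrt n$, in decreasing order, a prime partner in $(\sqrt n,n/p]$. If this is done for all such primes, then $p$ has $d_p$ options. But $d_p$ is a second difference of $\pi$, and for $p$ close to $\sqrt n$ it is small and may be negative. So the primes near $\sqrt n$ compete for too few partners, and some of them pair up with each other instead. The variable $t$ measures how many do so. This is the source of $\pi^2$ in the statements above.

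\medskip

\noindent\emph{Remark 2:}
We do not analyse this competition directly. Using the factorisation theorem for Ferrers boards of Goldman, Joichi and White~\cite{GJW}, we count \emph{exactly} the coprime sets whose elements have at most two prime factors. A switching argument then shows that allowing all other elements multiplies the count by a quantity asymptotic to a constant times $\log n$.

\medskip

A second problem from~\cite{CE} concerns \emph{primitive} sets, those in which no element divides another. Write $g(n)$ for the number of primitive subsets of $[n]$, with $g(0)=1$. Angelo~\cite{Angelo} proved that $\beta=\lim g(n)^{1/n}$ exists. Liu, Pach and Palincza~\cite{LPP} showed that $\beta\le1.574445$, and McNew~\cite{McNew} showed that $\beta>1.572939$. McNew also studied
$$\delta(n)=\frac{g(n)}{g(n-1)}-1.$$
He conjectured~\cite[Conjecture 1]{McNew} that $\delta$ is submultiplicative and decreases along the powers of each prime, and he verified this for $n<899$. We prove the conjecture.

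\begin{theorem}\label{thm-submult}
For all positive integers $m,n$ we have $\delta(mn)\le\delta(n)$. If $(m,n)=1$, then $\delta(mn)\le\delta(m)\delta(n)$.
\end{theorem}

Assuming the conjecture, McNew computed that $\beta<1.573487$. We have not repeated his computation, but by Theorem~\ref{thm-submult} this bound is now unconditional. We do not obtain an asymptotic formula for $g(n)$.

Section~\ref{sec-simple} contains the exact count and Section~\ref{sec-switch} the switching argument. Theorem~\ref{thm-main} and Corollary~\ref{cor-expansion} are proved in Section~\ref{sec-sum}, Theorem~\ref{thm-structure} in Section~\ref{sec-structure}, and Theorem~\ref{thm-submult} in Section~\ref{sec-primitive}.

\section{Number of simple coprime subsets of $[n]$}\label{sec-simple}
In Sections~\ref{sec-simple}--\ref{sec-structure} we write
$$x=\sqrt n,\qquad y=n^{1/4},\qquad L=\log n,\qquad \ell=\log x=L/2,\qquad s=\pi(x).$$
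The letters $p,q$ denote primes. A prime is \emph{small} if it is at most $x$, and \emph{large} if it lies in $(x,n]$. An element of $[n]$ has at most one large prime factor, and every composite element has a small one. Let $\Omega(m)$ be the number of prime factors of $m$, counted with multiplicity. A coprime set is \emph{simple} if $\Omega(m)\le2$ for all its elements $m$. Let $h_2(n)$ be the number of simple coprime subsets of $[n]$.

Define the polynomial $\Pi$ and the positive numbers $c_j$ by
$$\Pi(t)=\prod_{p\le x}(t+d_p),\qquad \sum_{j\ge0}c_ju^j=e^{2u+2u^2}.$$

\begin{claim}\label{cl-exact}
We have $\displaystyle h_2(n)=e^{-4}\,2^{\pi(n)-2s+1}\sum_{j\ge0}c_j\Pi(j)$.
\end{claim}
\begin{proof}
Let $a_k$ be the number of $k$-element coprime subsets of $[n]$ consisting of numbers $pq$ with $p$ small and $q$ large. Let $b_r$ be the number of simple coprime sets of integers greater than $1$ that can be formed from $r$ given small primes. All such integers lie in $[n]$. Each of the $r$ primes $p$ is unused, appears as $p$, appears as $p^2$, or is multiplied by another of the $r$ primes. Hence
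\begin{equation}\label{eq-b}
\sum_{r\ge0}b_r\frac{z^r}{r!}=e^{3z+z^2/2}.
\end{equation}
To build a simple set, we choose its $k$ elements of the form $pq$, then the elements formed from the other $s-k$ small primes, and then any subset of the set consisting of $1$ and the $\pi(n)-s-k$ remaining large primes. Thus
\begin{equation}\label{eq-h2}
h_2(n)=2^{\pi(n)-2s+1}\sum_{r=0}^s a_{s-r}\,2^rb_r.
\end{equation}

Write $(j)_r=j(j-1)\cdots(j-r+1)$. We need two identities. The first is the factorisation theorem of~\cite{GJW}, which here reads
\begin{equation}\label{eq-rook}
\sum_{r=0}^sa_{s-r}(j)_r=\Pi(j).
\end{equation}
We recall its proof. Take $j\ge s$ new symbols, and give the small primes distinct partners, where the partner of $p$ is either a new symbol or a large prime $q\le n/p$. Sorting the assignments by the number $r$ of new symbols used gives the left side. Alternatively, treat the small primes in decreasing order. The prime $p$ has $j+\pi(n/p)-s$ admissible partners, and exactly $s-\pi(p)$ of them are taken, because a partner admissible for a larger prime is admissible for $p$. This leaves $j+d_p$ options. Both sides of~\eqref{eq-rook} are polynomials in $j$, so it holds for all $j$.

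The second identity is
\begin{equation}\label{eq-moment}
2^rb_r=e^{-4}\sum_{j\ge0}c_j(j)_r.
\end{equation}
It follows by comparing the coefficients of $z^r/r!$ in
$$e^{-4}\sum_{j\ge0}c_j(1+z)^j=e^{-4+2(1+z)+2(1+z)^2}=e^{6z+2z^2}$$
with those in~\eqref{eq-b}. Substituting~\eqref{eq-moment} into~\eqref{eq-h2} and applying~\eqref{eq-rook} proves the claim.
\end{proof}

For example, if $n=10$, then $\Pi(j)=j^2=(j)_2+(j)_1$, and the claim gives $h_2(10)=2(40+6)=92$. Adding the $24$ coprime sets that contain $8$, we get $h(10)=116$.

The largest small prime has $d_p\ge0$, and the integer $d_p$ drops by at most $1$ when we pass to the next smaller prime. This gives the following fact.
\begin{itemize}
\item[$(\dagger)$] If $j\ge0$ is an integer and $j+d_p\le0$ for some small $p$, then $\Pi(j)=0$.
\end{itemize}
In particular, no term of the sum in Claim~\ref{cl-exact} is negative.

\section{From simple sets to all coprime sets}\label{sec-switch}
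From now on $n$ is sufficiently large. Let $\cF$ be either the family of all coprime subsets of $[n]$ or the family of the simple ones, and let $A$ be a uniformly random member of $\cF$. Call a prime $p$ \emph{light} if $p\le x/10$, and put $w_p=4pL/n$. Note that $w_p<1$ for light $p$.

\begin{claim}\label{cl-switch}
For every $m\in[n]$, we have $\bP(m\in A)\le\prod w_p$, where the product is over the light primes dividing $m$. A given light prime $p$ divides no element of $A$ with probability at most $w_p$.
\end{claim}
\begin{proof}
Let $p_1,\ldots,p_k$ be the light primes dividing $m$. We may assume that $k\ge1$. Given $A\in\cF$ containing $m$, choose distinct large primes $q_i\le n/p_i$, for $i\in[k]$, none of which divides a composite element of $A$.

The set $A$ has at most $s-k+1$ composite elements, and each has at most one large prime factor. So, whatever the earlier choices, the number of options for $q_i$ is at least
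$$\big(\pi(n/p_i)-s\big)-(s-k+1)-(k-1)=\pi(n/p_i)-2s\ge\frac{\pi(n/p_i)}2\ge\frac{n}{2p_iL}.$$
Here we used that $\pi(n/p_i)\ge\pi(10x)\ge4s$. The set
$$A'=\big(A\setminus\{m,q_1,\ldots,q_k\}\big)\cup\{p_1q_1,\ldots,p_kq_k\}$$
belongs to $\cF$. From $A'$ we can read off $q_1,\ldots,q_k$, and to recover $A$ we only need to know which of them belonged to $A$. So each $A'$ arises at most $2^k$ times, and double counting gives the first bound. The second is proved in the same way, with $k=1$ and no element $m$ to delete.
\end{proof}

Call a coprime set \emph{regular} if it contains, for every prime $p\le y$, an element $p^iq$ with $i\ge1$ and $q$ large, and all its other elements $m$ satisfy $\Omega(m)\le2$.

\begin{claim}\label{cl-regular}
The set $A$ is regular with probability $1-O(1/L)$.
\end{claim}
\begin{proof}
Call $m\in[n]$ \emph{exceptional} if it is not of the form $p^iq$ with $p\le y$, $i\ge1$ and $q$ large, and if moreover it has a prime factor at most $y$ or satisfies $\Omega(m)\ge3$. If $A$ is not regular, then either some $p\le y$ divides no element of $A$, or $A$ contains an exceptional element. By Claim~\ref{cl-switch}, the first event has probability at most $\sum_{p\le y}w_p\ll L/x$.

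It remains to sum $\bP(m\in A)$ over the exceptional $m$. The least prime factor $p$ of such an $m$ is at most $n^{1/3}$, so it is light. Suppose first that $m$ has a second light prime factor $p'$. There are at most $n/(pp')$ multiples of $pp'$ in $[n]$, so these $m$ contribute at most
$$\sum_{p\le n^{1/3}}\sum_{p'\le x}\frac{n}{pp'}\,w_pw_{p'}\ll n^{1/3}s\,\frac{L^2}{n}\ll\frac1L.$$
Otherwise $m=p^ir$, where all prime factors of $r$ exceed $x/10$. Thus $\Omega(r)\le2$, and there are three cases.

If $r=1$, the contribution is at most $\sum_{p\le n^{1/3}}2Lw_p\ll L^2n^{-1/3}$.

Suppose that $r$ is prime. If $r$ were large, then $m$ being exceptional would force $p>y$ and $i\ge2$, whence $m>n$. So $r$ is small. Also $p\le y$ or $i\ge2$, and in the latter case $p^2\le n/r<10x$. Hence $p\le4y$. There are at most $s$ choices for $r$ and $L/\log p$ choices for $i$. The contribution is therefore at most
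\begin{equation}\label{eq-small-sum}
\frac{4sL^2}{n}\sum_{p\le4y}\frac{p}{\log p}\ll\frac{sL^2}{n}\cdot\frac{x}{L^2}\ll\frac1L.
\end{equation}

Finally, if $\Omega(r)=2$, then $p^i<100$ and both prime factors of $r$ are at most $10x$. There are $O(s^2)$ such $m$, and each lies in $A$ with probability $O(L/n)$. They contribute $O(1/L)$.
\end{proof}

For a regular set $A$, let $B(A)$ be the set of those elements whose least prime factor lies in $(y,x]$. This is a simple coprime set. Put
$$\rho_p=\sum_{i\ge1,\ p^i\le x}\frac{\pi(n/p^i)}{\pi(n/p)},\qquad \rho=\prod_{p\le y}\rho_p.$$

\begin{claim}\label{cl-compare}
Let $B\subseteq[n]$ be a simple coprime set in which every element has its least prime factor in $(y,x]$. The number of regular sets $A$ with $B(A)=B$ is $(1+O(1/L))\rho$ times the number of simple regular sets $A$ with $B(A)=B$, uniformly in $B$.
\end{claim}
\begin{proof}
Starting from $B$, choose the elements $p^iq$ for the primes $p\le y$ one at a time. At every step at most $s$ large primes are in use. So, whatever the earlier choices, the number of options for the element belonging to $p$ is
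$$\sum_{i\ge1,\ p^i\le x}\pi(n/p^i)+O\left(\frac{sL}{\log p}\right).$$
If $A$ has to be simple, it is $\pi(n/p)+O(s)$. Since $\pi(n/p)\gg n/(pL)$, both relative errors are $O(sL^2p/(n\log p))$. By~\eqref{eq-small-sum}, they add up to $O(1/L)$.

It remains to add a subset of the set consisting of $1$ and the unused large primes. The size of this set depends only on $B$.
\end{proof}

\begin{claim}\label{cl-ratio}
We have $\displaystyle h(n)=\left(1+O\left(\frac{\log L}{L}\right)\right)\frac{e^\gamma L}{2\sqrt2}\,h_2(n)$.
\end{claim}
\begin{proof}
Summing Claim~\ref{cl-compare} over $B$ and applying Claim~\ref{cl-regular} to both families, we get $h(n)=(1+O(1/L))\rho\,h_2(n)$. For $p^i\le x$, the prime number theorem gives
$$\frac{\pi(n/p^i)}{\pi(n/p)}=p^{1-i}\left(1+\frac{(i-1)\log p}{L-i\log p}\right)\big(1+O(1/L)\big).$$
If $p\le y$, then the term $i=2$ occurs in $\rho_p$, and the sum of $p^{1-i}$ over the $i$ that do not occur is $O(\min\{p/x,p^{-2}\})$. Hence
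$$\log\rho_p=-\log\left(1-\frac1p\right)+\frac{\log p}{p(L-2\log p)}+O\left(\frac1{pL}+\min\left\{\frac px,\frac1{p^2}\right\}\right).$$
The error terms add up to $O(\log L/L)$. By Mertens' theorems, $\prod_{p\le y}(1-1/p)^{-1}=e^\gamma L/4+O(1)$ and
$$\sum_{p\le y}\frac{\log p}{p(L-2\log p)}=\int_0^{L/4}\frac{du}{L-2u}+O(1/L)=\frac{\log2}{2}+O(1/L).$$
So $\rho=(1+O(\log L/L))\sqrt2\,e^\gamma L/4$, as required.
\end{proof}

\section{Number of coprime subsets of $[n]$}\label{sec-sum}
By Claims~\ref{cl-exact} and~\ref{cl-ratio},
\begin{equation}\label{eq-sum-form}
h(n)=\left(1+O\left(\frac{\log L}{L}\right)\right)\frac{e^{\gamma-4}L}{\sqrt2}\,2^{\pi(n)-2s}\sum_{j\ge0}c_j\Pi(j).
\end{equation}
We evaluate the sum by Laplace's method. For this we need to know how the numbers $d_p$ are distributed.

\subsection{The numbers $d_p$}
Let $\li(u)=\int_2^udw/\log w$. We use the prime number theorem in the form $\pi(u)=\li(u)+O(u/(\log u)^{20})$. For $2\le u\le x$, put
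$$D(u)=\li(n/u)+\li(u)-2\li(x).$$
Writing $u=xe^{-v}$, where $0\le v\le\ell-\log2$, we have
\begin{equation}\label{eq-G}
D(u)=\frac x\ell\,G(v),\qquad G(v)=\int_0^v\left(\frac{e^w}{1+w/\ell}-\frac{e^{-w}}{1-w/\ell}\right)dw.
\end{equation}
Throughout this range the integrand lies between two positive constant multiples of $\sinh w$. Thus $D$ is monotone and $G(v)\asymp\cosh v-1$. Moreover, $\ell^2G(z/\ell)\to z^2$ as $n\to\infty$, for every fixed $z>0$.

\begin{claim}\label{cl-sums}
Let $t=\kappa x/\ell^3$. Uniformly for $\kappa$ in a compact subset of $(0,\infty)$, all the numbers $t+d_p$ are positive, and
\begin{align}
\sum_{p\le x}\frac1{t+d_p}&=\left(\frac{\pi}{2\sqrt\kappa}+o(1)\right)\ell,\label{eq-s1}\\
\sum_{p\le x}\frac1{(t+d_p)^2}&=\left(\frac{\pi}{4\kappa^{3/2}}+o(1)\right)\frac{\ell^4}{x},\label{eq-s2}\\
\sum_{p\le x}\log(t+d_p)&=\li(x)\log\frac x\ell-\frac x\ell+\big(\pi\sqrt\kappa+o(1)\big)\frac{x}{\ell^2}.\label{eq-s3}
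\end{align}
\end{claim}
\begin{proof}
If $p=xe^{-v}$, then $d_p=D(p)+O(xe^v/\ell^{20})$ and $t+D(p)\gg xe^v/\ell^3$. Hence
$$t+d_p=\big(t+D(p)\big)\big(1+O(\ell^{-17})\big)>0,$$
and we may replace $d_p$ by $D(p)$ in all three sums. For a monotone function $F$, partial summation gives
$$\sum_{p\le x}F(p)=\int_2^x\frac{F(u)}{\log u}\,du+O\left(\frac{x}{\ell^{20}}\max|F|\right),$$
and the error is negligible in all three cases. Substitute $u=xe^{-z/\ell}$. Then
$$t+D(u)=\frac{x}{\ell^3}\big(\kappa+\ell^2G(z/\ell)\big),\qquad \frac{|du|}{\log u}=\frac x{\ell^2}\cdot\frac{e^{-z/\ell}}{1-z/\ell^2}\,dz.$$
On the range of integration the last fraction is bounded, and it tends to $1$ pointwise. Also $\ell^2G(z/\ell)\gg z^2$. So dominated convergence applies, and~\eqref{eq-s1} and~\eqref{eq-s2} follow from
$$\int_0^\infty\frac{dz}{\kappa+z^2}=\frac{\pi}{2\sqrt\kappa},\qquad\int_0^\infty\frac{dz}{(\kappa+z^2)^2}=\frac{\pi}{4\kappa^{3/2}}.$$
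In the same way,
$$\int_2^x\log\left(1+\frac{t}{D(u)}\right)\frac{du}{\log u}=\frac{x}{\ell^2}\left(\int_0^\infty\log\left(1+\frac\kappa{z^2}\right)dz+o(1)\right)=\big(\pi\sqrt\kappa+o(1)\big)\frac x{\ell^2}.$$

By~\eqref{eq-G},
$$\int_2^x\frac{\log D(u)}{\log u}\,du=\li(x)\log\frac x\ell+\frac x\ell\int_0^{\ell-\log2}\frac{e^{-v}\log G(v)}{1-v/\ell}\,dv.$$
To prove~\eqref{eq-s3}, it suffices to show that the last integral is $-1+O(\ell^{-2})$. The range $v>\sqrt\ell$ contributes $O(\ell^2e^{-\sqrt\ell})$. For $w\le\sqrt\ell$, the integrand in~\eqref{eq-G} is $2\sinh w-(2w/\ell)\cosh w+O(w^2e^w/\ell^2)$. So for $v\le\sqrt\ell$,
$$\log G(v)=\log(2\cosh v-2)-\frac{v\coth(v/2)-1}{\ell}+O\left(\frac{(1+v)^3}{\ell^2}\right).$$
The integral is therefore $I_0+(I_1-I_2)/\ell+O(\ell^{-2})$, where
$$I_k=\int_0^\infty v^ke^{-v}\log(2\cosh v-2)\,dv\quad(k=0,1),\qquad I_2=\int_0^\infty e^{-v}\big(v\coth(v/2)-1\big)\,dv.$$
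Now integrate termwise, using $\log(2\cosh v-2)=v-2\sum_{i\ge1}e^{-iv}/i$ and $\coth(v/2)=1+2\sum_{i\ge1}e^{-iv}$. This gives $I_0=-1$ and $I_1=I_2=\pi^2/3-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Let $I$ be the interval of all $t>0$ for which every $t+d_p$ is positive. For $t\in I$, put
$$\Phi(t)=\frac t2\log\frac{4e}t+\sqrt t+\sum_{p\le x}\log(t+d_p).$$
The maximum in Theorem~\ref{thm-main} is that of $e^{\Phi(t)}$ over $I$. We have
$$\Phi'(t)=-\frac12\log\frac t4+\frac1{2\sqrt t}+\sum_{p\le x}\frac1{t+d_p},\qquad
\Phi''(t)=-\frac1{2t}-\frac1{4t^{3/2}}-\sum_{p\le x}\frac1{(t+d_p)^2},$$
so $\Phi$ is strictly concave. By~\eqref{eq-s1}, $\Phi'(\kappa x/\ell^3)=(\pi/\sqrt\kappa-1+o(1))\ell/2$, which changes sign at $\kappa=\pi^2+o(1)$. Hence $\Phi$ has a unique maximum, at a point
\begin{equation}\label{eq-J}
J=(\pi^2+o(1))\frac{x}{\ell^3}=(8\pi^2+o(1))\frac{\sqrt n}{L^3}.
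\end{equation}
By~\eqref{eq-s2}, $\Phi''(t)=-(1+o(1))\ell/(4J)$ uniformly for $|t-J|\le J^{2/3}$. In this window,
\begin{equation}\label{eq-taylor}
\Phi(t)=\Phi(J)-(1+o(1))\frac{\ell(t-J)^2}{8J}.
\end{equation}

Next, $c_j=2^jT_j/j!$, where $T_j$ is the number of permutations of $[j]$ of order at most $2$. Chowla, Herstein and Moore~\cite{CHM} proved that $T_j\sim2^{-1/2}(j/e)^{j/2}e^{\sqrt j-1/4}$. With Stirling's formula, this gives
\begin{equation}\label{eq-c}
c_j\sim\frac{e^{-1/4}}{2\sqrt{\pi j}}\left(\frac{4e}{j}\right)^{j/2}e^{\sqrt j}\qquad(j\to\infty).
\end{equation}
By~\eqref{eq-taylor} and~\eqref{eq-c}, and since $J/\ell\to\infty$,
\begin{equation}\label{eq-window}
\sum_{|j-J|\le J^{2/3}}c_j\Pi(j)\sim\frac{e^{-1/4}}{2\sqrt{\pi J}}\cdot e^{\Phi(J)}\cdot\sqrt{\frac{8\pi J}{\ell}}=\frac{2e^{-1/4}}{\sqrt L}\,e^{\Phi(J)}.
\end{equation}

The remaining terms are negligible. Indeed, by~$(\dagger)$ the terms with $j\ge1$ and $j\notin I$ vanish, and the term $j=0$ is at most the term $j=1$. For $j\in I$, we have $c_j\Pi(j)\ll e^{\Phi(j)}$ by~\eqref{eq-c}. If also $|j-J|>J^{2/3}$, then~\eqref{eq-taylor} and concavity give $\Phi(j)\le\Phi(J)-|j-J|J^{-1/3}$. Thus
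\begin{equation}\label{eq-tail}
\sum_{|j-J|>J^{2/3}}c_j\Pi(j)\ll J^{1/3}e^{\Phi(J)-J^{1/3}}.
\end{equation}
Inserting~\eqref{eq-window} and~\eqref{eq-tail} into~\eqref{eq-sum-form}, we obtain
$$h(n)\sim e^{\gamma-17/4}\sqrt{2L}\cdot2^{\pi(n)-2s}e^{\Phi(J)}.\eqno\qed$$

\subsection{Proof of Corollary~\ref{cor-expansion}}
By~\eqref{eq-J},
$$\frac J2\log\frac{4e}J+\sqrt J=-\left(\frac{\pi^2}2+o(1)\right)\frac{x}{\ell^2}.$$
Together with Theorem~\ref{thm-main} and~\eqref{eq-s3}, this gives
$$\log\frac{h(n)}{2^{\pi(n)}}=\li(x)\big(\ell-\log(4\ell)\big)-\frac x\ell+\left(\frac{\pi^2}{2}+o(1)\right)\frac x{\ell^2}.$$
Since $\li(x)=x/\ell+x/\ell^2+2x/\ell^3+O(x/\ell^4)$, the right side equals
$$x\left(1-\frac{\log(4\ell)}\ell+\frac{\pi^2/2+2-\log(4\ell)+o(1)}{\ell^2}\right).$$
Putting $\ell=L/2$ completes the proof.\qed

\section{Typical coprime sets}\label{sec-structure}
We now prove Theorem~\ref{thm-structure}. Part~(i) follows from Claim~\ref{cl-regular}. For a regular set $A$, the quantities in~(ii) and~(iii) are determined by $B(A)$. So, by Claims~\ref{cl-regular} and~\ref{cl-compare}, it is enough to prove~(ii) and~(iii) for a uniformly random \emph{simple} set.

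We first bound the ratios $\mu_r=b_{r+1}/b_r$. By~\eqref{eq-b}, $\mu_0=3$ and $\mu_r=3+r/\mu_{r-1}$. It follows by induction that
\begin{equation}\label{eq-mu}
\sqrt{r+1}\le\mu_r\le3+\sqrt r.
\end{equation}
Indeed, the lower bound for $r-1$ gives the upper bound for $r$, and the upper bound for $r-1$ gives $\mu_r\ge3+r/(3+\sqrt r)=\sqrt r+9/(3+\sqrt r)\ge\sqrt{r+1}$.

Let $R$ be the number of small primes that are not paired with a large prime. By the proof of~\eqref{eq-h2}, $\bP(R=r)$ is proportional to $a_{s-r}2^rb_r$. By~\eqref{eq-moment}, we can therefore couple $R$ with a random integer $X\ge R$ so that $\bP(R=r,X=j)$ is proportional to $a_{s-r}c_j(j)_r$.

By~\eqref{eq-rook}, $\bP(X=j)$ is proportional to $c_j\Pi(j)$. So~\eqref{eq-window} and~\eqref{eq-tail} show that $|X-J|\le J^{2/3}$ with probability $1-o(1)$. On the other hand, \eqref{eq-moment} and~\eqref{eq-mu} give
$$\mathbb E(X-R\mid R=r)=\frac{\sum_jc_j(j)_{r+1}}{\sum_jc_j(j)_r}=2\mu_r\ll\sqrt s=o(J).$$
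By Markov's inequality, $R=(1+o(1))J$ with probability $1-o(1)$. In view of~\eqref{eq-J}, this is~(ii).

Given $R=r\ge1$, the expected number of these $r$ primes that are not paired with each other is $3rb_{r-1}/b_r$. By~\eqref{eq-mu}, this is at most $3\sqrt r=o(J)$. So with probability $1-o(1)$ they form $(1/2+o(1))J$ pairs, which is~(iii).\qed

\section{Number of primitive subsets of $[n]$}\label{sec-primitive}
This section contains the proof of Theorem~\ref{thm-submult}. A \emph{down-set} of $[N]$ is a subset that contains all divisors of each of its elements. Send a primitive set $A\subseteq[N]$ to the set $D$ of those elements of $[N]$ that are not multiples of any element of $A$. This is a bijection from primitive sets to down-sets, as $A$ is the set of minimal elements of $[N]\setminus D$ under divisibility.

A primitive set $A\subseteq[N-1]$ stays primitive on adding $N$ if and only if the corresponding down-set of $[N-1]$ contains every proper divisor of $N$. Hence
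\begin{equation}\label{eq-delta}
\delta(N)=\bP(D\text{ contains every proper divisor of }N),
\end{equation}
where $D$ is a uniformly random down-set of $[N-1]$.

The down-sets form a distributive lattice under inclusion. We use the FKG inequality~\cite{FKG} in the following form: for the uniform measure on a finite distributive lattice, conditioning on a non-empty decreasing event does not raise the probability of an increasing event.

Fix $m,n\ge1$, and let $D$ be a uniformly random down-set of $[mn-1]$. Let $E$ be the event that $md\in D$ for every proper divisor $d$ of $n$. Let $D_0$ be the set of elements of $D$ that are not divisible by $m$.

\begin{claim}\label{cl-fkg}
For every possible value of $D_0$, we have $\bP(E\mid D_0)\le\delta(n)$.
\end{claim}
\begin{proof}
Put $D_1=\{d\in[n-1]:md\in D\}$. Let $W$ be the set of those $d\in[n-1]$ for which every divisor of $md$ that is not a multiple of $m$ lies in $D_0$. Given $D_0$, the set $D$ is a down-set exactly when $D_1$ is a down-set of $[n-1]$ and $D_1\subseteq W$. So $D_1$ is distributed as a uniformly random down-set of $[n-1]$, conditioned on the decreasing event $D_1\subseteq W$.

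The event $E$ says that $D_1$ contains every proper divisor of $n$. It is increasing, and by~\eqref{eq-delta} its probability without the conditioning is $\delta(n)$. The claim follows from the FKG inequality.
\end{proof}

Let $E'$ be the event that $nd\in D$ for every proper divisor $d$ of $m$. Claim~\ref{cl-fkg} gives $\bP(E)\le\delta(n)$, and by symmetry $\bP(E')\le\delta(m)$. If $D$ contains every proper divisor of $mn$, then both $E$ and $E'$ hold. So~\eqref{eq-delta} yields
$$\delta(mn)\le\bP(E\cap E')\le\delta(n).$$
Now suppose that $(m,n)=1$. Then $m\nmid nd$ for every proper divisor $d$ of $m$, so $E'$ is determined by $D_0$. Applying Claim~\ref{cl-fkg} again, we get
$$\delta(mn)\le\bP(E\cap E')\le\delta(n)\bP(E')\le\delta(n)\delta(m).\eqno\qed$$

\section{Concluding remarks}
Theorem~\ref{thm-main} answers the question of Cameron and Erd\H{o}s on coprime sets with an asymptotic formula. The corresponding problems for primitive sets, and for the maximum-size primitive sets counted in~\cite{LPP}, remain open.

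A formula for $g(n)$ cannot have the simple form $g(n)\sim C\beta^n$. Indeed, $\delta(p)=1-1/g(p-1)$ tends to $1$ along the primes, while Theorem~\ref{thm-submult} gives $\delta(2n)\le\delta(2)=1/2$ for all $n$. It would be interesting to decide whether $\log g(n)-n\log\beta$ is bounded.

\end{document}
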